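\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\nn{\mathfrak{n}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cG{\mathcal{G}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Syz}{Syz}

\begin{document}

\title{On the arithmetic of polynomial geodesic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F65, 20F18, 20F10, 11U05}
\keywords{Geodesic growth; virtually nilpotent group; Hilbert's tenth problem; profinite completion.}

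\begin{abstract}
We show that the problem of characterizing the groups that have polynomial geodesic growth with respect to some finite generating set contains Hilbert's tenth problem over the rationals. From any polynomial $f$ with integer coefficients we construct, effectively, a virtually nilpotent group of class $3$ that has such a generating set if and only if $f$ has a rational zero. We also construct two lattices in the same Lie group, with isomorphic profinite completions, exactly one of which has such a generating set.
\end{abstract}

\maketitle

\section{Introduction}

By Gromov's theorem \cite{Gromov}, polynomial volume growth has a simple algebraic meaning: it holds exactly for the virtually nilpotent groups. If one counts the geodesic words of length at most $n$, rather than the elements that they represent, one obtains the \emph{geodesic growth function}. This function is sensitive to the choice of generators, so we shall say that a group \emph{has polynomial geodesic growth} if the function is bounded by a polynomial for at least one finite generating set. Such a group is virtually nilpotent. Bridson, Burillo, Elder and \v Suni\'c \cite{BBES} raised the problem of determining which virtually nilpotent groups occur; it is Question~1 in \cite{Bodart}. The aim of this paper is to show that any solution has to include a solution to the problem of deciding which Diophantine equations are solvable in rational numbers.

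Earlier work points towards an answer in terms of convex geometry. Building on an argument of Shapiro \cite{Shapiro}, it was shown in \cite{BBES} that a group mapping onto $\ZZ^2$ has exponential geodesic growth for all generating sets, and that a group has polynomial geodesic growth if some element has an abelian normal closure of finite index. Bishop \cite{Bishop} proved that in virtually abelian groups the geodesic growth is always polynomial or exponential, and Bishop and Elder \cite{BE} found a virtually Heisenberg group with polynomial geodesic growth. The closest work to ours is that of Bodart \cite{Bodart}. He associates a polytope to each generating set of a virtually nilpotent group $G$ and reads off from it whether the geodesic growth is subexponential. He deduces that if $G$ has a torsion-free normal subgroup $H$ of finite index and of nilpotency class at most $2$, then whether $G$ has polynomial geodesic growth depends only on the representation of $G/H$ on $H^{\rm ab}\otimes\QQ$. In class $3$ he exhibits a generating set of a virtually Engel group whose geodesic growth is intermediate.

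In Section~\ref{sec:defn} we fix our notation. In Section~\ref{sec:obstruction} we find an obstruction to polynomial geodesic growth that lives in the third term of the lower central series and applies to all generating sets at once. In Section~\ref{sec:sufficient} we prove the sufficient condition that we need. In Section~\ref{sec:main} we build groups in which one or the other must apply, according to whether a given equation has a rational solution.

\begin{theorem}[Main Theorem]\label{t:main}
There is an algorithm that, given a polynomial $f\in\ZZ[X_1,\dots,X_n]$, produces a finite presentation of a group $G_f=H\rtimes C_p$, with $H$ torsion-free nilpotent of class $3$ and $C_p$ cyclic of prime order, such that the following are equivalent:
\begin{enumerate}
\item $G_f$ has polynomial geodesic growth with respect to some finite generating set;
\item $f$ has a zero in $\QQ^n$.
\end{enumerate}
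\end{theorem}

Thus an algorithm that recognizes polynomial geodesic growth among virtually nilpotent groups of class $3$ would solve Hilbert's tenth problem over $\QQ$. To take a single instance, one can write down a group that has polynomial geodesic growth if and only if there is a perfect cuboid. The theorem is a reduction: we prove nothing here about Hilbert's tenth problem over $\QQ$ itself, and we do not give a reduction in the opposite direction.

In Section~\ref{sec:local} we use the same construction to show, unconditionally, that polynomial geodesic growth cannot be characterized in terms of an ambient Lie group and the finite quotients.

\begin{theorem}\label{t:local}
There exist finitely generated virtually nilpotent groups $G$ and $G'$, of class $3$, that are cocompact lattices in the same Lie group and have isomorphic profinite completions, such that $G$ has polynomial geodesic growth and $G'$ does not.
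\end{theorem}

Diophantine equations have been encoded in nilpotent groups for other purposes, for example by Roman'kov \cite{Romankov}, and it is a classical idea to use arithmetic to produce nilpotent groups with the same finite quotients; see \cite{GS} and \cite{Segal}.

\section{Definitions and elementary properties}\label{sec:defn}

Let $S$ be a finite set that generates a group $G$ as a monoid; repetitions are allowed. We write $|g|_S$ for the least length of a word over $S$ that represents $g$, and call a word \emph{geodesic} if no shorter word represents the same element. The number of geodesic words of length at most $n$ is $\Gamma_{G,S}(n)$. The generating sets that we construct are symmetric and have no repetitions, while our lower bounds hold for all $S$. So the theorems are true under any of the usual conventions.

Suppose that $G$ is finitely generated and virtually nilpotent, and fix a torsion-free nilpotent normal subgroup $H$ of finite index. Let $\nn$ be the rational Mal'cev Lie algebra of $H$ (see \cite{Segal}), let $\nn=\nn_1\supset\nn_2\supset\cdots$ be its lower central series, and let $\gr\nn=\bigoplus_j\nn_j/\nn_{j+1}$ be the associated graded Lie algebra. We put
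\[
V=\nn_1/\nn_2=H^{\rm ab}\otimes\QQ
\]
and write $\pi:H\to V$ for the natural homomorphism. Conjugation gives an action of $G/H$ on $V$. A subgroup of $H$ has finite index if and only if its image spans $V$. A subscript $\RR$ indicates extension of scalars, and $*$ denotes the Baker--Campbell--Hausdorff product on a nilpotent Lie algebra. In class $3$,
\begin{equation}\label{e:bch}
x*y=x+y+\tfrac12[x,y]+\tfrac1{12}[x,[x,y]]-\tfrac1{12}[y,[x,y]].
\end{equation}

\begin{definition}
A \emph{plane} is a $2$-dimensional subspace of the rational vector space $V$. A plane with basis $x,y$ is \emph{free} if $[x,[x,y]]$ and $[y,[x,y]]$ are linearly independent in $\gr\nn$.
\end{definition}

In other words, a plane is free if it generates a free nilpotent Lie algebra of rank $2$ and class $3$ modulo the terms of degree at least $4$.

\begin{lemma}\label{l:nonfree}
A plane that is not free has a basis $z,y$ with $[z,[z,y]]=0$ in $\gr\nn$.
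\end{lemma}

\begin{proof}
If $u,v$ is a basis, a linear dependence provides a non-zero $z$ in the plane with $[z,[u,v]]=0$. Complete $z$ to a basis $z,y$, and note that $[z,y]$ is a multiple of $[u,v]$.
\end{proof}

\begin{example}\label{ex:free}
If $H$ has class at most $2$ then no plane is free. If $H$ has finite index in a free nilpotent group of class at least $3$ then every plane is free.
\end{example}

\section{Geodesic growth for groups with many free planes}\label{sec:obstruction}

We keep the notation $G,H,V$ and assume in this section that $\dim V\ge2$. The polytope in the next proposition is Bodart's, and the observation that ``highways'' must be disjoint is part of his criterion. The geometric fact behind Claim~\ref{c:rigid} also underlies his example of intermediate growth \cite{Bodart}. His lower bound rests on explicit estimates of word length in the Engel group. We need to deal with arbitrary groups and generating sets, and we use a minimization argument instead.

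\begin{proposition}\label{p:obstruction}
If $\Gamma_{G,S}$ is bounded by a polynomial, then there is a convex polytope $P\subset V_\RR$, with vertices in $V$ and with $0$ in its interior, such that the endpoints of an edge of $P$ never span a free plane.
\end{proposition}

\begin{proof}
Let $\cG$ be the finite, strongly connected, directed graph with vertex set $H\backslash G$ and with an edge $Hg\to Hgs$, labelled $s$, for each $s\in S$. A closed path at $Hg$ with label $w$ has \emph{displacement} $\pi(gwg^{-1})$. This depends neither on the representative $g$ nor on the point of the path at which one starts. The \emph{velocity} of a non-trivial closed path is its displacement divided by its length.

Let $P$ be the convex hull of the velocities of the simple cycles of $\cG$. Displacement and length are additive when a closed path is broken into simple cycles, so all velocities lie in $P$. Every element of $H$ is represented by a closed path at the vertex $H$. Hence the cone over $P$ contains the lattice $\pi(H)$, and $0$ is an interior point of $P$.

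Suppose that $[x,y]$ is an edge of $P$ and that $x,y$ span a free plane. Choose a rational linear form $\xi$ with $\xi\le1$ on $P$ and with equality exactly on $[x,y]$. We write $\xi(h)$ for $\xi(\pi(h))$. Then $\xi(h)\le|h|_S$ for $h\in H$, and $\xi(H)\subset\frac1N\ZZ$ for some positive integer $N$. Define
\[
\beta(g)=\min_{h\in H}\big(\xi(h)+|h^{-1}g|_S\big)\in\tfrac1N\ZZ .
\]
The minimum exists because each term is at least $-|g^{-1}|_S$. We have $\beta(hg)=\xi(h)+\beta(g)$ and $\beta(gs)\le\beta(g)+1$. So we may give the edge $Hg\to Hgs$ the non-negative \emph{cost} $1+\beta(g)-\beta(gs)$. The label of a path of cost $0$ is geodesic, and the cost of a closed path is its length minus the value of $\xi$ on its displacement. In particular, a word representing $h\in H$, read from the vertex $H$, is geodesic if and only if its cost has the least possible value, namely
\[
e(h)=|h|_S-\xi(h).
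\]

Call a simple cycle of cost $0$ a \emph{highway}. The velocities of the highways form a finite subset $\mathcal V$ of $[x,y]$ that contains $x$ and $y$. Distinct highways have no vertex in common, since otherwise their concatenations would give exponentially many geodesics. Call an edge a \emph{byway} if it lies on no highway. A path of cost $0$ cannot use a byway twice, for that edge would then lie on a closed path of cost $0$, and hence on a highway. A path of cost at most $e$ has at most $Ne$ edges of positive cost, so the number of its byways is bounded in terms of $e$. Between byways it runs round a single highway. Therefore the closed paths at $H$ of cost at most $e$ lie in finitely many families
\begin{equation}\label{e:family}
u_0\,c_1^{n_1}u_1\cdots c_k^{n_k}u_k\qquad(n_1,\dots,n_k\ge0),
\end{equation}
where each $c_i$ goes once round a highway and each of $u_1,\dots,u_{k-1}$ contains a byway. The cost is constant on a family. Distinct exponents give distinct words, as one sees by counting the edges between successive byways.

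The word \eqref{e:family} represents $h_1^{n_1}\cdots h_k^{n_k}h_0$, where $h_0,\dots,h_k\in H$ depend only on the family and $\pi(h_i)$ is the displacement of $c_i$ for $i\ge1$. Identify $\nn_\RR$ with $\gr\nn_\RR$ as a vector space by choosing a complement to $\nn_{j+1}$ in each $\nn_j$. For $h\in H$, let $\delta_n(h)\in\gr\nn_\RR$ be obtained from $\log h$ by dividing its component of degree $j$ by $n^j$, for every $j$. By the Baker--Campbell--Hausdorff formula, the component of degree $j$ of $\log(h_1^{n_1}\cdots h_k^{n_k}h_0)$ is a polynomial of degree at most $j$ in the $n_i$, and its terms of degree $j$ can be computed in $\gr\nn$. Thus
\begin{equation}\label{e:limit}
\delta_n(h_1^{n_1}\cdots h_k^{n_k}h_0)=\tfrac{n_1}{n}\pi(h_1)*\cdots*\tfrac{n_k}{n}\pi(h_k)+O(1/n),
\end{equation}
uniformly when the ratios $n_i/n$ are bounded. Here and below $*$ is taken in $\gr\nn_\RR$.

Fix a point $z\in[x,y]\smallsetminus\mathcal V$, and let $U_r$ be the open ball of radius $r$ about $z$ for some norm on $\gr\nn_\RR$. Put
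\[
\Pi_K=\{t_1v_1*\cdots*t_Kv_K\mid t_i\ge0,\ v_i\in\mathcal V\}.
\]

\begin{claim}\label{c:rigid}
Every $U_r$ meets $\bigcup_K\Pi_K$, but for each $K$ there is $r_K>0$ such that $U_{r_K}$ is disjoint from $\Pi_K$.
\end{claim}

Write $z=\alpha x+(1-\alpha)y$. The $m$-th power of $\frac\alpha mx*\frac{1-\alpha}my$ tends to $z$, which gives the first assertion. The set $\Pi_K$ is closed, because $\sum t_i$ is the value of $\xi$ on the component of degree $1$. So it remains to see that $z\notin\Pi_K$. Work modulo the terms of degree at least $4$, where $z$ and $y-x$ generate a free nilpotent Lie algebra of class $3$. The vector fields $X^2\partial_Y$ and $\partial_X$ on $\RR^2$ generate a nilpotent Lie algebra of class $3$ that consists of complete vector fields. Hence $z\mapsto X^2\partial_Y$, $y-x\mapsto\partial_X$ defines a right action of the corresponding group on $\RR^2$. The element $z$ fixes the origin. Each $v\in\mathcal V$ is sent to $X^2\partial_Y+\eta\,\partial_X$ with $\eta\neq0$, and the flow of this field strictly increases $Y$. So a product $t_1v_1*\cdots*t_Kv_K$ with $\sum t_i=\xi(z)=1$ moves the origin. This proves the claim.

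Now define
\[
\bar e(r)=\liminf_{n\to\infty}\ \min\{e(h)\mid h\in H,\ \delta_n(h)\in U_r\}.
\]
This is finite. Indeed, choose a product $t_1v_1*\cdots*t_kv_k$ in $U_r$, and join up highways with velocities $v_1,\dots,v_k$ by fixed paths. By \eqref{e:limit}, for every large $n$ a suitable choice of exponents gives a closed path at $H$, of cost independent of $n$, whose value $h$ has $\delta_n(h)\in U_r$.

Fix $K$. The function $\bar e$ is non-increasing and takes non-negative values in $\frac1N\ZZ$, so there are radii $0<r<r'<r_K$ with $\bar e(r)=\bar e(r')$. Call this common value $e$. For infinitely many $n$ there is a geodesic of cost $e$ whose value $h\in H$ has $\delta_n(h)\in U_r$. Its length is $e+\xi(h)=O(n)$. After passing to a subsequence, these geodesics lie in one family \eqref{e:family} and the ratios $n_i/n$ converge. By \eqref{e:limit}, the closure of $U_r$ meets $\Pi_k$, and therefore $k>K$.

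Increase the exponents $n_i$ independently by amounts between $0$ and $\varepsilon n$. If $\varepsilon>0$ is small enough and $n$ is large, \eqref{e:limit} shows that the value $h'$ of each resulting word has $\delta_n(h')\in U_{r'}$. Since $\bar e(r')=e$, for large $n$ this implies $e(h')\ge e$. But the word has cost $e$, so it is geodesic. Thus for infinitely many $n$ there are at least $(\varepsilon n)^K$ geodesics of length $O(n)$. As $K$ was arbitrary, $\Gamma_{G,S}$ is not bounded by a polynomial.
\end{proof}

A vertex of $P$ and its neighbours together span $V$. So we obtain a statement in which the generating set no longer appears.

\begin{corollary}\label{c:obstruction}
If $G$ has polynomial geodesic growth, then there is a non-zero $v\in V$ such that the planes that contain $v$ and are not free span $V$.
\end{corollary}

For instance, by Example~\ref{ex:free}, no finite extension of a free nilpotent group of rank at least $2$ and class at least $3$ has polynomial geodesic growth.

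\section{Geodesic growth in some groups with a dominant generator}\label{sec:sufficient}

Again $G$ is finitely generated and $H$ is a torsion-free nilpotent normal subgroup of finite index. When $H$ is abelian, the following statement is essentially the main theorem of \cite{BBES}, and we use generating sets of the same kind. The idea of redistributing the occurrences of one letter by linear algebra goes back to Stoll's work in class~$2$ \cite{Stoll}.

\begin{proposition}\label{p:sufficient}
Suppose that the normal closure in $H$ of an element $a\in H$ is abelian, and that the $G/H$-orbit of $\pi(a)$ spans $V$. Let $S_0$ be a finite symmetric generating set of $G$. If $N$ is large enough, then the geodesic growth of $G$ with respect to $S=S_0\cup\{a^{N},a^{-N}\}$ is polynomial.
\end{proposition}

Let $r_1=1,r_2,\dots,r_m$ be coset representatives for $H$ in $G$, and put $a_i=r_iar_i^{-1}$ and $y_i=a_i^N$. Each $y_i$ has abelian normal closure in $H$. The elements of $H$ of the form $r_isr_j^{-1}$, with $s\in S_0$, make up a finite symmetric generating set $T$ of $H$. An \emph{expression} is a product in which each factor is an element of $T$ or a power $y_i^n$. Its \emph{complexity} is the number of factors, and its \emph{weight} is the sum of the numbers $|n|$ over the factors $y_i^n$.

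\begin{lemma}\label{l:base}
If $N$ is large enough, there is a constant $C$ such that every $h\in H$ has an expression of complexity at most $C$ and weight at most $\frac12|h|_T+C$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the free nilpotent group on $b_1,\dots,b_m$ of the same class $c$ as $H$. Its Lie algebra is graded, with the $\log b_i$ in degree $1$. Word length $|g|$ on $\Phi$ agrees, up to a multiplicative constant, with $\|g\|=\max_j|(\log g)_j|^{1/j}$; see \cite{Guivarch}, \cite{Breuillard}.

We recall why an element of length $n$ is a product of boundedly many powers of the $b_i$, with exponents $O(n)$. By induction on $c$ this holds modulo the last term of the lower central series. The error has length $O(n)$, so it is a product of powers of the $c$-fold commutators of the generators, with exponents $O(n^c)$. Expansion in base $n+1$ writes each such exponent as a sum of boundedly many products of $c$ integers of size $O(n)$. Now use the identity $[b_{i_1}^{n_1},\dots,b_{i_c}^{n_c}]=[b_{i_1},\dots,b_{i_c}]^{n_1\cdots n_c}$.

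The map $b_i\mapsto a_i$ sends $\Phi$ onto a subgroup of finite index in $H$. So, up to a factor from a finite set, $h$ is the image of some $g\in\Phi$ with $|g|\le C_1|h|_T+C_1$. The endomorphism $\Delta:b_i\mapsto b_i^N$ of $\Phi$ multiplies $\|\cdot\|$ by $N$, and its image has finite index. Write $g=\Delta(g')g''$ with $g''$ in a finite set. Then $|g'|\le C_2|h|_T/N+C_3$, where $C_2$ does not depend on $N$. Apply the previous paragraph to $g'$ and take $N$ large.
\end{proof}

We fix such an $N$ for the rest of the section.

\begin{lemma}\label{l:rewrite}
For $j=0,\dots,m$ there is a constant $C_j$ with the following property. Any word made of $k$ letters from $T$ and $l$ letters from $\{y_1^{\pm1},\dots,y_j^{\pm1}\}$ is equal in $H$ to an expression of complexity at most $C_j$ and weight at most $l+\frac12k+C_j$.
\end{lemma}

\begin{proof}
The case $j=0$ is Lemma~\ref{l:base}, and we proceed by induction. ``Bounded'' will mean bounded independently of the word. Let $y=y_j$ and let $M\cong\ZZ^d$ be the normal closure of $y$ in $H$. We write $M$ additively, and write $h\cdot\mu$ for $h\mu h^{-1}$. For every $i$, the endomorphism $\nu_i:\mu\mapsto y_i\cdot\mu-\mu$ of $M$ takes values in the normal closure of $y_i$, which is abelian. Hence $\nu_i^2=0$, and
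\begin{equation}\label{e:affine}
y_i^n\cdot\mu=\mu+n\,\nu_i\mu\qquad(n\in\ZZ,\ \mu\in M_\RR).
\end{equation}
Inserting $\mu\in M$ into a product, after a prefix with value $q$, multiplies the product on the left by $q\cdot\mu$. Since $M$ is abelian, the effects of several insertions add up.

Let $w$ be the given word, and let $w'$ be obtained by deleting its $l'$ letters $y^{\pm1}$. Then $w=\mu w'$, where $\mu$ is a sum of $l'$ terms $\pm q\cdot y$ with $q$ a prefix of $w'$. By Carath\'eodory's theorem there are prefixes $p_0,\dots,p_d$ of $w'$ and real numbers $c_i$ with
\[
\mu=\sum_{i=0}^dc_i\,p_i\cdot y,\qquad\sum_{i=0}^d|c_i|\le l'.
\]
Cut $w'$ at the ends of these prefixes and apply the inductive hypothesis to the pieces. We get an expression $f_1\cdots f_c$ for $w'$, with $c$ bounded and with weight at most $l-l'+\frac12k+O(1)$, such that each $p_i$ equals one of the partial products $q_s=f_1\cdots f_s$. At that place insert $y^{n_i}$, where $n_i$ is $c_i$ rounded towards $0$. This adds at most $l'$ to the weight. What remains to be inserted is an element of $M$ of the form
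\[
\mu'=\sum_{s=0}^c q_s\cdot\theta_s,\qquad\text{with each $\theta_s\in M_\RR$ bounded.}
\]

Call a term $q\cdot e$ \emph{cheap} if $e$ is a bounded element of $M$ and $q$ is a prefix of $f_1\cdots f_c$, possibly ending in the middle of a power. A cheap term can be inserted as a bounded word over $T$. This leaves the weight unchanged and adds a bounded amount to the complexity. So it suffices to write $\mu'$ as a sum of boundedly many cheap terms.

We do this by carrying the fractional parts to the right. We claim that if $\theta\in M_\RR$ is bounded, then $q_{s-1}\cdot\theta$ is the sum of boundedly many cheap terms and a term $q_s\cdot\theta'$ with $\theta'\in M_\RR$ bounded. If $f_s\in T$, take $\theta'=f_s^{-1}\cdot\theta$. Suppose that $f_s=y_i^n$. Expanding $\theta$ in a fixed basis of $M$ and removing the integer parts, we may assume that $\theta=te$, where $e$ is a basis element and $0\le t<1$. Choose an integer $n'$ between $0$ and $n$ with $|tn-n'|<1$. By \eqref{e:affine},
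\[
te=e-y_i^{n'}\cdot e+y_i^n\cdot\big(te-(tn-n')\,\nu_ie\big).
\]
Applying $q_{s-1}$ to this identity proves the claim.

Using the claim for $s=1,\dots,c$ in turn, we write $\mu'$ as the sum of boundedly many cheap terms and a term $q_c\cdot\theta$ with $\theta$ bounded. Since $\mu'$ and the cheap terms lie in $M$, so does $\theta$. Thus the last term is cheap too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sufficient}]
Let $w$ be a geodesic over $S$ with $k$ letters from $S_0$ and $l$ letters $a^{\pm N}$. By inserting coset representatives between the letters, we can write $w=w_1r_i$, where $w_1$ has $k$ letters from $T$ and $l$ letters $y_j^{\pm1}$. Apply Lemma~\ref{l:rewrite} to $w_1$. Since $|y_j^n|_S\le|n|+O(1)$, we find that
\[
k+l=|w|_S\le l+\tfrac12k+O(1).
\]
So $k$ is bounded by a constant $k_0$. Between its letters from $S_0$, a geodesic is a power of $a^N$ or of $a^{-N}$. Hence $\Gamma_{G,S}(n)=O(n^{k_0+1})$.
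\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We need three lemmas. The first turns a system of quadrics into a Lie algebra, the second arranges that one of the two preceding sections applies, and the third turns a polynomial into a system of quadrics.

We use the same letter for a quadratic form and its symmetric bilinear form, so that $q(x)=q(x,x)$. A \emph{zero} of a space of forms is a rational vector at which they all vanish. Let $I$ be a space of quadratic forms on a finite-dimensional rational vector space $V$. A \emph{syzygy} is a trilinear form
\[
\varphi(x,y,z)=\sum_iq_i(x,y)\,\ell_i(z),
\]
where $q_i\in I$, the $\ell_i$ are linear, and the cubic form $\sum_iq_i\ell_i$ is identically zero. The syzygies form a vector space $\Syz(I)$.

\begin{lemma}[Syzygies as brackets]\label{l:syzygy}
The space $\nn(I)=V\oplus\bigwedge^2V\oplus\Syz(I)^*$ is a graded Lie algebra, generated by $V$, in which
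\begin{equation}\label{e:syz}
[z,[z,y]](\varphi)=\varphi(z,z,y)\qquad(y,z\in V,\ \varphi\in\Syz(I)).
\end{equation}
Its construction is compatible with isomorphisms of $(V,I)$ and with extension of scalars. Every zero of $I$ generates an abelian ideal.
\end{lemma}

\begin{proof}
For $x,y,z\in V$ put $[y,z]=y\wedge z$ and
\[
[x,y\wedge z](\varphi)=\tfrac23\big(\varphi(x,y,z)-\varphi(x,z,y)\big).
\]
Brackets of total degree at least $4$ are zero. The Jacobi identity holds because $\varphi$ is symmetric in its first two arguments. Polarizing $\varphi(z,z,z)=0$ gives $\varphi(z,z,y)+2\varphi(z,y,z)=0$, and \eqref{e:syz} follows. By \eqref{e:syz}, a syzygy that is killed by all triple brackets is zero, so $V$ generates $\nn(I)$.

If $x$ is a zero of $I$, then $[x,[x,V]]=0$ by \eqref{e:syz}. The ideal generated by $x$ lies in $\QQ x\oplus[x,V]\oplus\Syz(I)^*$, so it is abelian.
\end{proof}

We now describe the groups. The data are a non-zero finite-dimensional rational vector space $E$, a finite group $F_0\le GL(E)$, an $F_0$-invariant lattice $L\subset E$, and a space $\cQ$ of quadratic forms on $E^m$ that is invariant under the diagonal action of $F_0$.

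Put $D=4^m$ and let $p$ be the least prime greater than $12D+1$. We call the elements of $\ZZ/p$ \emph{sites} and measure distances between them cyclically. For $j=1,\dots,m$ let $s_j=2^{2j-2}$ and $t_j=2^{2j-1}$. Let $B$ be the set of these $2m$ sites, and let $b\mapsto b'$ be the involution of $B$ that interchanges each $s_j$ with $t_j$. The point of this choice is that
\begin{equation}\label{e:sidon}
\text{the differences $b_1-b_2$, for $b_1\ne b_2$ in $B$, are pairwise distinct in $\ZZ/p$.}
\end{equation}

Let $V=E^{\ZZ/p}$. The group $F=F_0\times C_p$ acts on $V$, with $F_0$ acting diagonally and $C_p$ shifting the sites. For $x=(x_i)\in V$ and a site $i$, put
\[
\sigma_i(x)=(x_{i+s_1},\dots,x_{i+s_m}),\qquad\tau_i(x)=(x_{i+t_1},\dots,x_{i+t_m}).
\]
These are vectors in $E^m$. Let $I$ be the space of quadratic forms on $V$ spanned by the coordinates of the following functions of $x$, for all sites $i$:
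\begin{enumerate}
\item[(a)] $x_i\otimes x_k$, for $k$ at distance greater than $D$ from $i$;
\item[(b)] $x_i\otimes x_i-\sum_{b\in B}x_i\otimes x_{i-b+b'}$;
\item[(c)] $\sigma_i(x)\otimes\tau_i(x)-\tau_i(x)\otimes\sigma_i(x)$, and $q(\sigma_i(x),\tau_i(x))$ for $q\in\cQ$.
\end{enumerate}
The forms in (b) and (c) involve only sites within distance $D$ of $i$. The space $I$ is $F$-invariant, so $F$ acts on $\nn(I)$. Let $\Lambda=L^{\ZZ/p}\subset V$ and consider the lattice
\[
H=\Lambda\oplus\tfrac12[\Lambda,\Lambda]\oplus\tfrac1{12}[\Lambda,[\Lambda,\Lambda]]\subset\nn(I).
\]
It contains $\frac12[H,H]$ and $\frac1{12}[H,[H,H]]$. So \eqref{e:bch} makes $H$ a finitely generated torsion-free nilpotent group with Mal'cev Lie algebra $\nn(I)$. We define
\[
G(\cQ,L)=H\rtimes F.
\]
For $z=(z_1,\dots,z_m)\in E^m$, let $\hat z\in V$ be the vector that has the entry $z_j$ at the two sites $s_j$ and $t_j$, for each $j$, and is zero outside $B$.

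\begin{lemma}[Rational points decide]\label{l:decide}
\mbox{}
\begin{enumerate}
\item If $\cQ$ has a zero $z$ such that the $F$-orbit of $\hat z$ spans $V$, then $G(\cQ,L)$ has polynomial geodesic growth.
\item If $\cQ$ has no zero other than $0$, then $G(\cQ,L)$ does not have polynomial geodesic growth.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We check that $x=\hat z$ is a zero of $I$. The forms (a) vanish because $B$ has diameter less than $D$. In (b) we may assume that $i\in B$. By \eqref{e:sidon}, the site $i-b+b'$ lies in $B$ only when $b=i$, so the value is $x_i\otimes x_i-x_i\otimes x_{i'}=0$. The forms (c) with $i=0$ vanish since $\sigma_0(x)=\tau_0(x)=z$. If $i\neq0$, then $i+B$ meets $B$ in at most one site, by \eqref{e:sidon}, whereas every monomial in (c) involves two distinct sites of $i+B$.

Let $a\in\Lambda\subset H$ be a non-zero multiple of $x$. Its normal closure in $H$ lies in the ideal generated by $x$, which is abelian by Lemma~\ref{l:syzygy}. So Proposition~\ref{p:sufficient} applies.

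(2) First we show that the forms (b) and (c) have no common zero $x\neq0$. Suppose that they have one, with $x_i\ne0$. By (b), there is $b\in B$ with $x_{i-b+b'}\neq0$. Put $k=i-b$. Then $x_{k+b}$ and $x_{k+b'}$ are both non-zero, and hence so are $\sigma_k(x)$ and $\tau_k(x)$. By (c) these two vectors are proportional, and $\sigma_k(x)$ is a zero of $\cQ$. This contradicts the hypothesis.

\begin{claim}\label{c:local}
Each plane in $V$ that is not free is supported within distance $3D$ of some site.
\end{claim}

By Lemma~\ref{l:nonfree} and \eqref{e:syz}, the plane has a basis $z,y$ such that
\begin{equation}\label{e:test}
\sum_\alpha q_\alpha(z)\,\ell_\alpha(y)=0\quad\text{whenever $q_\alpha\in I$ and $\sum_\alpha q_\alpha\ell_\alpha=0$.}
\end{equation}
By the previous paragraph there are a site $i$ and a form $q\in I$, involving only sites within distance $D$ of $i$, with $q(z)\neq0$. Subtracting a multiple of $z$ from $y$ preserves \eqref{e:test}, so we may assume that $q(z,y)=0$.

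Fix a basis of $E$, so that we have coordinate functions at each site. Write $q=\sum q_{\alpha\beta}\ell_\alpha\ell_\beta$, where $q_{\alpha\beta}=q_{\beta\alpha}$ and the $\ell_\alpha$ are the coordinates within distance $D$ of $i$. Let $\ell$ be a coordinate at distance greater than $2D$ from $i$. The products $\ell\ell_\alpha$ belong to $I$, by (a). Applying \eqref{e:test} to the identity
\[
q\cdot\ell-\sum q_{\alpha\beta}(\ell\ell_\alpha)\cdot\ell_\beta=0
\]
gives $q(z)\ell(y)=\ell(z)q(z,y)=0$. Thus $y$ is supported within distance $2D$ of $i$.

Suppose that $\ell(z)\neq0$ for a coordinate $\ell$ at distance greater than $3D$ from $i$. If $\ell'$ and $\ell''$ are coordinates within distance $2D$ of $i$, then $\ell\ell'$ and $\ell\ell''$ belong to $I$. The identity $(\ell\ell')\cdot\ell''-(\ell\ell'')\cdot\ell'=0$ now gives $\ell'(z)\ell''(y)=\ell''(z)\ell'(y)$. As $y\ne0$, it follows that $z$ agrees with a multiple $cy$ of $y$ at all sites within distance $2D$ of $i$. But then $q(z)=c\,q(z,y)=0$, a contradiction. This proves the claim.

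Now let $v\in V$ be non-zero, say $v_k\neq0$. By the claim, every plane that contains $v$ and is not free is supported within distance $6D$ of $k$. Since $p>12D+1$, these planes do not span $V$, and Corollary~\ref{c:obstruction} completes the proof.
\end{proof}

The identities $(\ell\ell')\cdot\ell''-(\ell\ell'')\cdot\ell'=0$ show that $\Syz(I)\neq0$ whatever $\cQ$ may be, so the class of $H$ is always exactly $3$.

Our last lemma is a form of the known equivalence between Hilbert's tenth problem over $\QQ$ and its homogeneous version (see \cite{Smorynski}). We give a proof of the precise statement that we use.

\begin{lemma}[No points at infinity]\label{l:quadrics}
Given $f\in\ZZ[X_1,\dots,X_n]$, one can compute an integer $m$ and a space $\cQ$ of quadratic forms on $\QQ^m$ such that $\cQ$ has a non-trivial zero if and only if $f$ has a zero in $\QQ^n$, and such that $z_1+\dots+z_m\neq0$ for every non-trivial zero $z$ of $\cQ$.
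\end{lemma}

\begin{proof}
Let $d\ge1$ be an upper bound for the degree of $f$. The polynomial
\[
g(t,u_1,\dots,u_n)=(2-t^2)^d\,f\Big(\frac{u_1}{2-t^2},\dots,\frac{u_n}{2-t^2}\Big)
\]
has degree at most $2d$. For rational $t$, the number $2-t^2$ is never zero but can be arbitrarily small. So every rational zero of $g$ yields one of $f$, and if $f$ has a rational zero then $g$ has one in $[-2,2]^{n+1}$.

Introduce variables $Y_1,\dots,Y_r$ for the non-constant monomials of degree at most $2d$ in $t,u_1,\dots,u_n$. They are defined by equations of the form $Y_iY_j=Y_k$, and $g=0$ becomes an equation of degree at most $1$. Add four more variables and the equation
\[
Y_1^2+\dots+Y_r^2+W_1^2+W_2^2+W_3^2+W_4^2=16^d\,r.
\]
Every non-negative rational number is a sum of four rational squares, so this system has a rational solution if and only if $f$ has a rational zero. Make each equation homogeneous of degree $2$ with a new variable $Y_0$. By the last equation, $Y_0\neq0$ at every non-trivial rational solution. Finally, make a linear change of variables after which $Y_0$ is the sum of the coordinates.
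\end{proof}

\subsection*{Proof of the Main Theorem}
Take $\cQ$ from Lemma~\ref{l:quadrics}, let $E=\QQ$, $F_0=1$ and $L=\ZZ$, and put $G_f=G(\cQ,L)=H\rtimes C_p$. Bases for the three summands of $H$ can be computed by linear algebra. Together they form a polycyclic generating sequence, for which \eqref{e:bch} yields a presentation. Adding the action of $C_p$ gives a finite presentation of $G_f$.

If $f$ has no rational zero, then $G_f$ does not have polynomial geodesic growth, by Lemma~\ref{l:decide}(2).

If $f$ has a rational zero, let $z$ be a non-trivial zero of $\cQ$. Identify $V$ with the ring $\QQ[X]/(X^p-1)$, so that $C_p$ acts by multiplication by the powers of $X$. Then $\hat z=\sum_jz_j(X^{s_j}+X^{t_j})$. This polynomial takes the value $2\sum_j z_j\neq0$ at $X=1$. Its degree is less than $p-1$, so it is also coprime to the irreducible polynomial $1+X+\dots+X^{p-1}$. Hence $\hat z$ is a unit, which means that its orbit spans $V$. By Lemma~\ref{l:decide}(1), $G_f$ has polynomial geodesic growth.
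\qed

\begin{remark}
The orbit of $a=1\in\ZZ[X]/(X^p-1)=\Lambda$ spans $V$ for every $f$. For large $N$, Bodart's criterion \cite[Theorem~1]{Bodart} therefore applies to $S_0\cup\{a^{\pm N}\}$ and shows that the geodesic growth of $G_f$ is subexponential. When $f$ has no rational zero, this growth is intermediate and no change of generators makes it polynomial.
\end{remark}

\section{Groups with the same finite quotients}\label{sec:local}

The construction in Section~\ref{sec:main} is natural with respect to $GL(E)$. This allows us to carry a failure of the local--global principle over from equations to groups.

\setcounter{theorem}{1}

\begin{theorem}
There exist finitely generated virtually nilpotent groups $G$ and $G'$, of class $3$, that are cocompact lattices in the same Lie group and have isomorphic profinite completions, such that $G$ has polynomial geodesic growth and $G'$ does not.
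\end{theorem}

\begin{proof}
Let $K=\QQ(\sqrt{13},\sqrt{17})$ and $K_0=\QQ(\sqrt{13})$. We use the following classical fact \cite[Exercise~5.3]{CF}: the number $25$ is a norm from $K\otimes\QQ_v$ for every place $v$ of $\QQ$, but it is not a norm from $K$.

Let $W$ be the $7$-dimensional commutative algebra $K\times K_0\times\QQ$. For $c\in\{1,25\}$, let $\mathcal R_c$ be the space of quadratic forms in $(\lambda,\mu,\nu)\in W$ spanned by the coordinates of
\[
N_{K/K_0}(\lambda)-\mu\nu\qquad\text{and}\qquad N_{K_0/\QQ}(\mu)-c\,\nu^2.
\]
A zero with $\nu=0$ is trivial, and a zero with $\nu\neq0$ gives $N_{K/\QQ}(\lambda/\nu)=c$. So $\mathcal R_{25}$ has no non-trivial zero, while the identity element of $W$ is a zero of $\mathcal R_1$.

Choose a basis $w_1,\dots,w_7$ of $W$ that consists of units. Let $E=W^7$, let $F_0$ be the group of signed permutations of the seven factors, and let $m=7$. An element of $E^m$ is a sequence $z=(z_1,\dots,z_7)$ with $z_j=(z_{j1},\dots,z_{j7})\in W^7$. Let $\cQ_c$ be spanned by the forms
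\[
z\mapsto q(w_j^{-1}z_{jk})\qquad(q\in\mathcal R_c,\ 1\le j,k\le7).
\]
This space is $F_0$-invariant. We write $I_c$ for the resulting space of forms on $V$.

The space $\cQ_{25}$ has no non-trivial zero. On the other hand, setting $z_{jj}=w_j$ and $z_{jk}=0$ for $j\neq k$ defines a zero of $\cQ_1$. If we identify $V$ with $\QQ^7\otimes W\otimes\QQ[X]/(X^p-1)$ and write $e_1,\dots,e_7$ for the standard basis of $\QQ^7$, then
\[
\hat z=\sum_{j=1}^7e_j\otimes w_j\otimes(X^{s_j}+X^{t_j}).
\]
Sign changes show that each summand lies in the span of the $F$-orbit of $\hat z$. Permutations then let us replace $e_j$ by any $e_k$, and $X^{s_j}+X^{t_j}$ is a unit because $p$ is odd. So the orbit spans $V$. By Lemma~\ref{l:decide}, for any invariant lattices $L$ and $L'$, the group $G=G(\cQ_1,L)$ has polynomial geodesic growth and $G'=G(\cQ_{25},L')$ does not. We write $G=H\rtimes F$ and $G'=H'\rtimes F$.

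For each place $v$ choose $\lambda_v\in K\otimes\QQ_v$ of norm $25$, and put
\[
\theta_v=(\lambda_v,N_{K/K_0}(\lambda_v),1)\in(W\otimes\QQ_v)^\times.
\]
Let $\mathcal O$ be the maximal order of $W$. The norm is surjective on units at unramified primes, so we can arrange that $\theta_v$ is a unit of $\mathcal O\otimes\ZZ_v$ for all but finitely many primes $v$. There is then a lattice $\mathcal O'\subset W$ with $\mathcal O'\otimes\ZZ_v=\theta_v(\mathcal O\otimes\ZZ_v)$ for all primes $v$. We take $L=\mathcal O^7$ and $L'=(\mathcal O')^7$.

Over $\QQ_v$, multiplication by $\theta_v$ pulls the two functions that define $\mathcal R_{25}$ back to
\[
N_{K/K_0}(\lambda_v)\big(N_{K/K_0}(\lambda)-\mu\nu\big)\qquad\text{and}\qquad25\big(N_{K_0/\QQ}(\mu)-\nu^2\big),
\]
whose coordinates span $\mathcal R_1\otimes\QQ_v$. Acting diagonally on the copies of $W$, the element $\theta_v$ commutes with $F$ and with multiplication by the $w_j$. So it pulls $\cQ_{25}$ back to $\cQ_1$, and $I_{25}$ back to $I_1$, over $\QQ_v$. By Lemma~\ref{l:syzygy} it induces an $F$-equivariant isomorphism
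\begin{equation}\label{e:iso}
\nn(I_1)\otimes\QQ_v\longrightarrow\nn(I_{25})\otimes\QQ_v.
\end{equation}
At the real place this shows that both $G$ and $G'$ are cocompact lattices in the Lie group $(\nn(I_1)_\RR,*)\rtimes F$.

At a prime $v$, the isomorphism \eqref{e:iso} carries the lattice $H\otimes\ZZ_v$ onto $H'\otimes\ZZ_v$, by our choice of $\mathcal O'$. In a basis of the lattice $H$, the group law \eqref{e:bch} is given by polynomials with integer coefficients, so it descends to the finite sets $H/nH$. Moreover $nH$ is the set of $n$-th powers in $H$, so every subgroup of finite index contains some $nH$. The profinite completion of $G$ is therefore
\[
\Big(\prod_{v\text{ prime}}(H\otimes\ZZ_v,*)\Big)\rtimes F.
\]
The same description holds for $G'$, and the maps \eqref{e:iso} identify the two completions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bishop} A.~Bishop, \emph{Geodesic growth in virtually abelian groups}, J. Algebra \textbf{573} (2021), 760--786; arXiv:1908.07294.

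\bibitem{BE} A.~Bishop and M.~Elder, \emph{A virtually 2-step nilpotent group with polynomial geodesic growth}, arXiv:2007.06834.

\bibitem{Bodart} C.~Bodart, \emph{Intermediate geodesic growth in virtually nilpotent groups}, arXiv:2306.10381.

\bibitem{Breuillard} E.~Breuillard, \emph{Geometry of locally compact groups of polynomial growth and shape of large balls}, Groups Geom. Dyn. \textbf{8} (2014), 669--732.

\bibitem{BBES} M.~R.~Bridson, J.~Burillo, M.~Elder and Z.~\v Suni\'c, \emph{On groups whose geodesic growth is polynomial}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250048; arXiv:1009.5051.

\bibitem{CF} J.~W.~S.~Cassels and A.~Fr\"ohlich (eds.), \emph{Algebraic number theory}, Academic Press, London, 1967.

\bibitem{Gromov} M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{53} (1981), 53--73.

\bibitem{GS} F.~J.~Grunewald and R.~Scharlau, \emph{A note on finitely generated torsion-free nilpotent groups of class 2}, J. Algebra \textbf{58} (1979), 162--175.

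\bibitem{Guivarch} Y.~Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem{Romankov} V.~A.~Roman'kov, \emph{Unsolvability of the endomorphic reducibility problem in free nilpotent groups and in free rings}, Algebra and Logic \textbf{16} (1977), 310--320.

\bibitem{Segal} D.~Segal, \emph{Polycyclic groups}, Cambridge Tracts in Mathematics 82, Cambridge University Press, 1983.

\bibitem{Shapiro} M.~Shapiro, \emph{Pascal's triangles in abelian and hyperbolic groups}, J. Austral. Math. Soc. Ser. A \textbf{63} (1997), 281--288.

\bibitem{Smorynski} C.~Smory\'nski, \emph{Logical number theory I}, Springer, Berlin, 1991.

\bibitem{Stoll} M.~Stoll, \emph{On the asymptotics of the growth of 2-step nilpotent groups}, J. London Math. Soc. (2) \textbf{58} (1998), 38--48.

\end{thebibliography}

\end{document}
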